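\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Fibres of nilspace morphisms and the optimal dependence on the group in the inverse theorem for the Gowers norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By results of Szegedy and of Jamneshan, Shalom and Tao, a bounded function with large $U_{k+1}$ norm on an abelian group of bounded exponent correlates with a phase polynomial of degree $k$. The correlation depends on the exponent in an unspecified way. We determine the dependence on the group, up to a power, for every finite abelian group $A$. Let $D(A)$ be the product of the distinct elementary divisors of $A$. If the norm is at least $\epsilon$, then the correlation with some phase polynomial of degree $k$ on $A$ itself is at least $(2D(A))^{-C(k,\epsilon)}$. For $k\geq 2$ and $\epsilon\leq 1/4$, a power of $D(A)$ must be lost on every group. The proof rests on a structure theorem for morphisms from finite abelian groups to coset nilspaces.
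\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Sz} Szegedy used finite nilspaces to prove an inverse theorem for the Gowers norms on abelian groups $A$ of a fixed exponent $q$. It states that if $|f|\leq 1$ and $\|f\|_{U_{k+1}}\geq\epsilon$, then the lift of $f$ to some extension of $A$ of the same rank has correlation at least $\delta(k,\epsilon,q)$ with a phase polynomial of degree $k$.

\begin{definition}
A map $P$ between abelian groups is a {\bf polynomial of degree $k$} if $\partial_{h_1}\cdots\partial_{h_{k+1}}P=0$ for all $h_1,\dots,h_{k+1}$, where $\partial_hP(x)=P(x+h)-P(x)$. Thus degree $k$ always means degree at most $k$. Unless we say otherwise the values lie in $\T=\R/\Z$, and then $e(P)=\exp(2\pi iP)$ is called a {\bf phase polynomial}.
\end{definition}

The extension is now known to be unnecessary. This is due to Bergelson, Tao and Ziegler \cite{BTZ,TZ1,TZ2} for prime $q$, to Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS1} for square-free $q$, and to Jamneshan, Shalom and Tao \cite{JST} in general. These theorems give no estimate for $\delta$ in terms of $q$. There are strong estimates in terms of $\epsilon$ for small $k$ and for vector spaces of fixed high characteristic; see \cite{GGMT,GP,M1,M2}. There is also an inverse theorem which is uniform over all finite abelian groups, conjectured by Jamneshan and Tao \cite{JT} and recently proved in \cite{CGS2}. It has nilsequences in place of phase polynomials.

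In this paper we drop the assumption on the exponent, keep the phase polynomials, and find out how $\delta$ depends on the group. The answer is governed by the following quantity.

\begin{definition}
Write a finite abelian group $A$ as a direct sum of cyclic groups of prime power order. We denote by $D(A)$ the product of the {\bf distinct} orders that occur.
\end{definition}

For example $D((\Z/q\Z)^n)=q$ and $D((\Z/2\Z)^a\times(\Z/8\Z)^b)=16$ for $n,a,b\geq1$. We write $(f,g)=\E_x f(x)\overline{g(x)}$.

\begin{theorem}[Inverse theorem for finite abelian groups]\label{main}
For every $k\geq1$ and $\epsilon>0$ there is $C$ with the following property. If $A$ is any finite abelian group and $f:A\to\C$ satisfies $|f|\leq1$ and $\|f\|_{U_{k+1}}\geq\epsilon$, then there is a polynomial $P$ of degree $k$ on $A$ with
$$|(f,e(P))|\geq (2D(A))^{-C}.$$
\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
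For every $k\geq2$ there are $c,C>0$ such that every finite abelian group $A$ carries a function $f$ with $|f|\leq1$, $\|f\|_{U_{k+1}}\geq1/4$ and
$$|(f,e(P))|\leq C\,D(A)^{-c}$$
for all polynomials $P$ of degree $k$ on $A$.
\end{theorem}

For fixed $k\geq2$ and $\epsilon\leq1/4$ the two theorems combine as follows.

\medskip
\noindent{\it On every finite abelian group $A$, the best constant $\delta$ in the inverse theorem with phase polynomials satisfies $\log(2/\delta)\asymp\log(2D(A))$.}
\medskip

In particular the multiplicities of the cyclic factors play no role. The best constant for all groups of exponent $q=\prod p^{u_p}>1$ satisfies
$$\log(2/\delta)\asymp\sum_{p|q}u_p^2\log p.$$
So $\delta$ is polynomial in $1/q$ for square-free $q$, while for $q=2^u$ it is $\exp(-\Theta(\log^2q))$. On the other hand, $A$ has the extension $(\Z/q\Z)^{{\rm rk}(A)}$, and theorem \ref{main} applied there gives Szegedy's theorem with $\delta=(2q)^{-C}$. Thus the extension makes no qualitative difference, but removing it has a superpolynomial cost.

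The main work goes into a structure theorem. We show that every non-empty fibre of a morphism from $A$ to a coset nilspace of bounded rank contains a set of density $D(A)^{-C}$ which is defined by polynomial equations on $A$ (theorem \ref{fibres}). It follows that every bounded function of such a morphism is exactly a linear combination of phase polynomials, with coefficients of total size $D(A)^C$ (theorem \ref{expansion}). The equations are found by integrating the morphism along lines. For large primes this is enough. For small primes the equations are only defined on an extension of $A$, and we bring them down to $A$ by a rescaling which turns a group of large exponent into one of bounded exponent.

The theorems of \cite{JST} and \cite{CGS2} are both used in the proof. For this reason we obtain no explicit bound for $C$ in terms of $\epsilon$. Our optimality statement concerns the dependence on the group.

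\section{Structure of morphisms into coset nilspaces}

We recall what we need from \cite{CS,Ca}. A filtration of degree $k$ on a group $N$ is a chain $N=N_0=N_1\geq\dots\geq N_{k+1}=1$ with $[N_i,N_j]\leq N_{i+j}$. The $n$-dimensional cubes of $N$ form the group generated by the maps $\{0,1\}^n\to N$ which equal a fixed element of some $N_i$ on a face of codimension $i$ and equal $1$ elsewhere. If $\Lambda\leq N$, then $N/\Lambda$ with the projected cubes is a {\bf $k$-step coset nilspace}. Its structure groups are
$$Z_i=N_i/N_{i+1}(N_i\cap\Lambda).$$
The cubes of an abelian group are the maps $\omega\mapsto x+\omega\cdot h$, and a morphism is a map which takes cubes to cubes. The following facts are standard.
\begin{enumerate}
\item A $(k+1)$-dimensional cube in $N/\Lambda$ is determined by its values at all vertices but one.
\item A morphism from an abelian group with values in $N_i\Lambda/\Lambda$ induces a polynomial of degree $i$ with values in $Z_i$.
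\item The morphisms $\Z^n\to N$ are the polynomial maps, that is, the maps whose $i$-th derivatives lie in $N_i$ for every $i$. They form a group, which acts on the morphisms $\Z^n\to N/\Lambda$. This group contains $x\mapsto a^{P(x)}$ if $a\in N_i$ and $P$ is integer valued of degree $i$.
\end{enumerate}

\begin{definition}
A coset nilspace has {\bf rank at most $r$} if every finitely generated subgroup of each of its structure groups can be generated by $r$ elements. A {\bf $k$-variety} in $A$ is the common zero set of a finite family of polynomials of degree $k$ on $A$.
\end{definition}

The top form of a polynomial $P$ of degree $j\geq1$ is the multilinear form $T(h_1,\dots,h_j)=\partial_{h_1}\cdots\partial_{h_j}P$. The bias of a multilinear form $T$ is $\E\,e(T)$. It is the probability that $T$ vanishes identically in one given variable when the others are chosen at random. Hence it does not decrease when the variables are restricted to subgroups. The bias of the top form of $P$ equals $\|e(P)\|_{U_j}^{2^j}$. Averages over $\Z^n$ or its subgroups will only be taken of periodic functions.

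\subsection{Zero sets of polynomials}

Every polynomial of degree $k$ on $\Z^n$ has the form $\sum_{|\alpha|\leq k}c_\alpha\binom{x}{\alpha}$, where the $c_\alpha$ lie in the group generated by its values. In particular an integer valued polynomial of degree $k$ has coefficients in $\frac1{k!}\Z$.

\begin{lemma}\label{torsion}
Let $P$ be a polynomial of degree $k$ with $P(0)=0$ on a group of exponent dividing $q$. Then $q^kP=0$ and $k!^3qP=0$.
\end{lemma}

\begin{proof}
Multiplication by $q$ kills the top form and so lowers the degree. This gives the first claim. For the second, fix $x$ and let $\rho$ be a real polynomial of degree $k$ with $\rho(0)=0$ and $\rho(s)\equiv P(sx)$ for $s\in\Z$. For $s\in\Z$ the polynomial $t\mapsto\rho(s+tq)-\rho(s)$ is integer valued, so $k!q\rho'(s)\in\Z$. Therefore $k!^2q\rho'$ and $k!^3q\rho$ have integer coefficients.
\end{proof}

It follows that the equations of a non-empty $k$-variety $V$ generate a finite group of polynomials. The function $1_V$ is the average of $e(P)$ over this group.

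\begin{lemma}\label{brauer}
For all $k,s$ there is $\nu=\nu(k,s)$ with the following property. Let $p$ be a prime and $c\geq1$. Then the common zeros of any $s$ polynomials $\Z^n\to\Z[1/p]/\Z$ of degree $k$ which vanish at $0$ meet at least a proportion $p^{-c\nu}$ of the residue classes modulo $p^c$.
\end{lemma}

\begin{proof}
Lift the polynomials to $\Z[1/p]$ valued ones vanishing at $0$, and take their homogeneous components. We get at most $sk$ rational forms of degrees between $1$ and $k$. An integer point which is $p$-adically close enough to a common zero of these forms in $\Z_p^n$ is a common zero of the original polynomials.

By Brauer's theorem \cite{Br} there is $\nu_0$ such that any $sk$ forms of these degrees in $\nu_0$ variables have a non-trivial common zero over $\Q_p$. The number $\nu_0$ does not depend on $p$, because diagonal forms of degree $j$ in more than $j^2$ variables have non-trivial zeros over every $\Q_p$ \cite{DL}.

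If $n<\nu_0$, the class of $0$ suffices. Otherwise let $M$ be uniformly random in ${\rm GL}_n(\Z_p)$. There is always a primitive $t\in\Z_p^{\nu_0}\times\{0\}$ such that $Mt$ is a common zero. There are at most $p^{c\nu_0}$ possibilities for $t$ modulo $p^c$, and for each of them $Mt$ is uniform among the primitive classes. So at least a proportion $p^{-c\nu_0}$ of the primitive classes contain a zero. At least half of all classes are primitive, and we can take $\nu=\nu_0+1$.
\end{proof}

\subsection{Biased polynomials}

We use the following theorem of Jamneshan, Shalom and Tao.

\begin{theorem}[\cite{JST}]\label{jst}
For all $q,k\geq1$ and $\epsilon>0$ there is $\delta>0$ such that if $A$ is a finite abelian group of exponent dividing $q$, $|f|\leq1$ and $\|f\|_{U_{k+1}}\geq\epsilon$, then $|(f,e(P))|\geq\delta$ for some polynomial $P$ of degree $k$ on $A$.
\end{theorem}

The next lemma is of the type proved by Kaufman and Lovett \cite{KL}. Its proof follows the argument of Tao and Ziegler \cite{TZ2} for vector spaces, and begins with the identity of Bogdanov and Viola \cite{BV}.

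\begin{lemma}\label{biasrank}
For all $q,j\geq1$ and $\delta>0$ there is $\ell$ with the following property. If $P$ is a polynomial of degree $j$ on a finite abelian group $B$ of exponent dividing $q$, and $\|e(P)\|_{U_j}\geq\delta$, then $P$ is a function of $\ell$ polynomials of degree $j-1$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=1$ the polynomial $P$ is constant. Let $j\geq2$. By lemma \ref{torsion} every polynomial below takes its values in a coset of a group of bounded size. By theorem \ref{jst} we may subtract a polynomial of degree $j-1$ and assume that $\mu=\E\,e(P)$ is bounded away from $0$. We have
$$e(P(x))=\overline{\mu}^{\,-1}\E_h\,e(-\partial_hP(x)).$$
Sampling boundedly many $h$ and rounding, we find a bounded tuple $R$ of polynomials of degree $j-1$ and a function $F$ with $P=F(R)$ outside a set of density $2^{-j-3}$. Then for {\it every} $x$ the identity
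$$P(x)=-\sum_{\omega\in\{0,1\}^{j+1}\setminus\{0\}}(-1)^{|\omega|}F(R(x+\omega\cdot h))$$
holds for at least $3/4$ of all $h\in B^{j+1}$. The probability that the right side takes a given value is a bounded linear combination of averages
\begin{equation}\label{dual}
\E_h\,e\Big(\sum_{\omega\in\{0,1\}^{j+1}}P_\omega(x+\omega\cdot h)\Big)
\end{equation}
in which the $P_\omega$ have degree $d\leq j-1$. So it suffices to show that (\ref{dual}) is uniformly within $\eta$ of a function of $O_\eta(1)$ polynomials of degree $j-1$, for any $\eta>0$.

We prove this by induction on $d$, the case $d=0$ being clear. Identify $\omega$ with a subset of $\{1,\dots,j+1\}$ and put $Q_S=\sum_{\omega\supseteq S}P_\omega$. The sum in (\ref{dual}) equals
\begin{equation}\label{newton}
Q_\emptyset(x)+\sum_{1\leq|S|\leq d}\Big(\prod_{i\in S}\partial_{h_i}\Big)Q_S(x).
\end{equation}
Regard it as a polynomial of degree $d$ in $h$. Given $S$ with $1\leq|S|\leq d$, choose a surjection $\{1,\dots,d\}\to S$ and restrict each variable of the top form to the corresponding coordinate of $B^{j+1}$. The result is the top form of $Q_S$. Hence (\ref{dual}) has absolute value at most $\|e(Q_S)\|_{U_d}$ for every $x$.

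If one of these norms is at most $\eta$, we approximate by $0$. Otherwise the induction on $j$ shows that each $e(\pm Q_S)$ with $1\leq|S|\leq d$ is a bounded linear combination of phase polynomials of degree $d-1$. Writing out the differences in (\ref{newton}), we see that (\ref{dual}) is $e(Q_\emptyset(x))$ times a bounded linear combination of averages of the same kind with $d-1$ in place of $d$.
\end{proof}

\begin{lemma}\label{multilinear}
For every prime $p$ and all $j,c\geq1$ and $\delta>0$ there is $\ell$ with the following property. If $T$ is an integer $j$-linear form on $\Z^n$ and $T/p^c$ has bias at least $\delta$, then $T$ is congruent modulo $p^c$ to a sum of at most $\ell$ products $UV$. Here $U$ and $V$ are integer multilinear forms in complementary non-empty sets of variables. For $j=1$ the sum is empty.
\end{lemma}

\begin{proof}
The case $j=1$ is clear. For $c=1$ this is the theorem that partition rank is bounded in terms of analytic rank \cite{BL,Ja,M3}. In general the bias of $T/p$ is at least that of $T/p^c$, so $T=\sum U_iV_i+pT'$ with boundedly many products. By Fourier expansion in the values of $U_i$ and $V_i$, the function $e(\sum U_iV_i/p^c)$ is a bounded linear combination of products of phases, each of which misses a variable. So the box norm of $e(T'/p^{c-1})$ is bounded below. Its $2^j$-th power is the bias of $T'/p^{c-1}$, and we finish by induction on $c$.
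\end{proof}

\subsection{Descent in almost homocyclic groups}

\begin{definition}
A subset $Y$ of an abelian group is {\bf $k$-closed} if every cube $\{0,1\}^{k+1}\ni\omega\mapsto x+\omega\cdot h$ which maps all $\omega\neq0$ into $Y$ also has $x\in Y$.
\end{definition}

The set on which two morphisms into a $k$-step nilspace agree is $k$-closed. The next proposition replaces equations on an extension of a group by equations on the group itself. The point is that their number does not depend on $u$.

\begin{proposition}\label{descent}
For every prime $p$ and all $k,s,a$ there is $S$ with the following property. Let $u\geq a$ and $p^u\Z^n\leq K\leq p^{u-a}\Z^n$, and let $\pi:\Z^n\to\Z^n/K$ be the projection. Let $W$ be an $s$-tuple of polynomials of degree $k$ with integer coefficients, and put
$$Y_0=\{\pi(y):W(y)\equiv0\bmod p^u\}.$$
Let $Y\supseteq Y_0$ be $k$-closed. Then there is an $S$-tuple $R$ of polynomials of degree $k$ on $\Z^n/K$ such that $R(x)\in R(Y_0)$ implies $x\in Y$. If $a=0$ we can take $S=s$ for every $p$.
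\end{proposition}

\begin{proof}
If $a=0$ take $R=W/p^u$. Let $a\geq1$, and suppose that there is a sequence of examples, with $p,k,s,a$ fixed, of which the $i$-th needs more than $i$ polynomials. We fix a non-principal ultrafilter. All objects below are sequences, and statements, bounds and limits are meant along the ultrafilter. We identify $\Z[1/p]/\Z$ with $\Q/\Zp$, where $\Zp$ is the ring of fractions with denominator prime to $p$.

Call a polynomial $P$ on $\Z^n$ {\it tame of degree $j$} if $P=Q/p^u$ modulo $\Zp$, where $Q$ has degree $j$ and coefficients in $p^{-c}\Zp$ for a bounded $c$. In this case $p^{c+a}P$ is $K$-invariant, and
$$\kappa(x)=\E_{y\in K}\,e(P(x+y)-P(x))$$
depends only on $x$ modulo $p^{c+a}$. Call a function $\eta\geq0$ {\it negligible} if it depends only on $x$ modulo a bounded power of $p$ and its mean tends to $0$. Call a function {\it simple} if it is pointwise within a negligible function of some function of boundedly many $K$-invariant polynomials of degree $k$.

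\medskip
\noindent{\it Claim 1. Let $P$ be tame of degree $j$, where $1\leq j\leq k$. If $\E|\kappa|^2$ does not tend to $0$, then $P$ is a function of one $K$-invariant polynomial of degree $j$ and of boundedly many tame polynomials of degree $j-1$.}
\medskip

Let $p^v$ be the largest power of $p$ dividing $k!$. We may assume that $c\geq4v$. Put $u_0=u$ if $u$ is bounded and $u_0=2a+c$ if $u$ tends to infinity, and let $K_0=p^{u_0-u}K$.

In the second case we have the following rescaling identity. For any $Q^*$ with coefficients in $p^{-c}\Zp$, any $y\in K$ and $y_0=p^{u_0-u}y$,
\begin{equation}\label{scale}
\frac{Q^*(x+y)-Q^*(x)}{p^u}\equiv\frac{\nabla Q^*(x)\cdot y}{p^u}\equiv\frac{Q^*(x+y_0)-Q^*(x)}{p^{u_0}}\pmod{\Zp}.
\end{equation}
Indeed, the terms of order at least two lie in $p^{u-2a-c}\Zp$ on the left and in $p^{u_0-2a-c}\Zp$ on the right. In the first case the two outer expressions in (\ref{scale}) are identical.

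In both cases, therefore, the function $f(x)=\E_{y\in K_0}e(Q(x+y)/p^{u_0})$ has absolute value $|\kappa|$. Its scalar product with $e(Q/p^{u_0})$ is $\E|\kappa|^2$, so its $U_{j+1}$ norm is bounded below. It is a function on $\Z^n/K_0$, which has bounded exponent. Theorem \ref{jst} gives a $K_0$-invariant polynomial of degree $j$, vanishing at $0$, whose phase correlates with $f$. By lemma \ref{torsion} it has the form $Q'/p^{u_0}$, where $Q'$ has degree $j$ and coefficients in $p^{-4v}\Zp$. By (\ref{scale}) the polynomial $Q'/p^u$ is $K$-invariant. Moreover, with $Q''=Q-Q'$, the number $|\E\,e(Q''/p^{u_0})|$ is bounded below.

If $u$ is bounded, lemma \ref{biasrank} applied to $Q''/p^u$ on $\Z^n/p^{u+c}\Z^n$ proves the claim. (The polynomials it provides are tame once their values at $0$ are subtracted.)

If $u$ tends to infinity, let $T$ be the top form of $p^cQ''$. It has coefficients in $\Zp$, and the bias of $T/p^{c+u_0}$ is bounded below. Lemma \ref{multilinear} gives $T=p^{c+u_0}T_0+\sum_{i\leq\ell}U_iV_i$, where $\ell$ is bounded and $T_0$ has coefficients in $\Zp$. Setting all variables equal to $x$, we obtain
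$$\frac{Q''(x)}{p^u}=\frac{p^{u_0}T_0(x)}{j!\,p^u}+\sum_{i\leq\ell}\frac{U_i(x)V_i(x)}{j!\,p^{c+u}}+P_0(x),$$
where $P_0$ is tame of degree $j-1$. The first term is $K$-invariant since $u_0\geq a+v$. The $i$-th term of the sum is determined modulo $\Zp$ by the tame polynomials $U_i(x)/(j!\,p^{c+u})$ and $V_i(x)/(j!\,p^{c+u})$, which have degree $j-1$. This proves claim 1.

\medskip
\noindent{\it Claim 2. If $P$ is tame of degree $j\leq k$, then $x\mapsto\E_{y\in K}\,e(P(x+y))$ is simple.}
\medskip

We use induction on $j$, the case $j=0$ being clear. The function has absolute value $|\kappa|$, so we are done if $\E|\kappa|^2$ tends to $0$. Otherwise $P$ is a function of a $K$-invariant $R_0$ and of a bounded tuple ${\bf P}=(P_1,\dots,P_\ell)$ of tame polynomials of degree $j-1$. Choose a bounded $b$ such that $R=(R_0,p^b{\bf P})$ is $K$-invariant. The value of $R$ confines ${\bf P}$ to a coset of $(p^{-b}\Z/\Z)^\ell$. Fourier expansion on this coset gives
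$$e(P)=\sum_{\lambda\in\{0,\dots,p^b-1\}^\ell}F_\lambda(R)\,e(\lambda\cdot{\bf P}),\qquad|F_\lambda|\leq1.$$
Averaging over $K$ and applying the induction hypothesis proves claim 2.

\medskip
Now put ${\bf P}=W/p^u$, and let $\rho(x)$ be the proportion of $y\in K$ with ${\bf P}(x+y)=0$. Thus $\rho(x)>0$ if and only if $\pi(x)\in Y_0$. The map $y\mapsto{\bf P}(x+y)$ is invariant under $p^aK$. So lemma \ref{brauer}, applied in $K\cong\Z^n$, shows that $\rho(x)>0$ implies $\rho(x)\geq\rho_0:=p^{-a\nu(k,s)}$. The tuple $p^a{\bf P}$ is $K$-invariant and
$$1_{{\bf P}=0}=1_{p^a{\bf P}=0}\ \E_{\lambda\in\{0,\dots,p^a-1\}^s}\,e(\lambda\cdot{\bf P}).$$
By claim 2 we have $|\rho-F(R)|\leq\eta$ for a function $F$, a bounded tuple $R$ of $K$-invariant polynomials of degree $k$ and a negligible $\eta$.

Call $x$ {\it good} if $\eta(x)<\rho_0/2$. If $x$ and $y$ are good, $R(x)=R(y)$ and $\rho(y)>0$, then $\rho(x)>0$. The points which are not good form a union of residue classes modulo a bounded $p^c$, and their density tends to $0$.

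It remains to deal with these points. Let ${\bf P}(y)=0$ and $R(x)=R(y)$, with $x,y$ otherwise arbitrary. By lemma \ref{brauer} the zeros of
$$h\mapsto\big({\bf P}(y+h),\,R(y+h)-R(y)\big)$$
meet a proportion of the classes modulo $p^c$ which is bounded below. So we may assume that $y$ is good. The same lemma applies to
$$(h_1,\dots,h_{k+1})\mapsto\big(R(x+\omega\cdot h)-R(x)\big)_{\omega\neq0}.$$
For uniform $h$ modulo $p^c$ and $\omega\neq0$ the point $x+\omega\cdot h$ is uniform modulo $p^c$. Hence there is $h$ such that all these points are good and satisfy $R(x+\omega\cdot h)=R(y)$. Their projections lie in $Y_0$. As $Y$ is $k$-closed, $\pi(x)\in Y$. So the bounded tuple $R$ has the required property, which contradicts the choice of the sequence.
\end{proof}

\subsection{Integrating morphisms along lines}

In this subsection $\pi:\Z^n\to A$ is a surjective homomorphism onto a finite abelian group, and $\phi:A\to N/\Lambda$ is a morphism into a $k$-step coset nilspace with $\phi(0)=\Lambda$. We begin by lifting $\phi$ to a free object, as is done in \cite{Sz}.

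\begin{lemma}\label{lift}
There are a number $r$, elements $a_{ij}\in N_i$ and integer valued polynomials $P_{ij}$ of degree $i$ vanishing at $0$ such that
$$\phi(\pi(x))=\Big(\prod_{i=1}^k\prod_{j=1}^r a_{ij}^{P_{ij}(x)}\Big)\Lambda.$$
Any upper bound for the rank of $N/\Lambda$ can be taken as $r$.
\end{lemma}

\begin{proof}
Suppose that the factors with first index less than $i$ have been chosen, and that their product $g_i$ satisfies $g_i(x)^{-1}\phi(\pi(x))\in N_i\Lambda/\Lambda$. This morphism induces a polynomial $\Z^n\to Z_i$ of degree $i$ vanishing at $0$. Its values generate a finitely generated group, so it has the form $\sum_jP_{ij}(x)z_{ij}$, where the $z_{ij}$ generate that group. Let $a_{ij}\in N_i$ represent $z_{ij}$. Then the hypothesis holds for $i+1$.
\end{proof}

From now on assume that the rank is at most $r$. Take the free group on symbols $\xi_{ij}$ with $i\leq k$ and $j\leq r$, together with the smallest filtration which has $\xi_{ij}$ in its $i$-th term. Let $\Phi$ be its quotient by the $(k+1)$-st term. There is a homomorphism $\Phi\to N$ with $\xi_{ij}\mapsto a_{ij}$. Let $\Gamma$ be the preimage of $\Lambda$, and let $g(x)=\prod_i\prod_j\xi_{ij}^{P_{ij}(x)}$. Then
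\begin{equation}\label{samefibre}
\phi(\pi(x))=\phi(\pi(y))\quad\Longleftrightarrow\quad g(x)^{-1}g(y)\in\Gamma.
\end{equation}

Let $\mathfrak g$ be the free real Lie algebra on generators $X_{ij}$ of weight $i$, modulo the brackets of weight greater than $k$. The map $\xi_{ij}\mapsto\exp X_{ij}$ embeds $\Phi$ in the simply connected group $\exp\mathfrak g$. Indeed, in weights up to $k$ the free Lie ring maps onto the graded Lie ring of $\Phi$, which in turn maps to $\mathfrak g$. The composite is injective because free Lie rings are torsion free.

Let $\cL$ be the additive group generated by $\log\Gamma$. It is free abelian of rank at most $\dim\mathfrak g$. By \cite[Chapter 6]{Se} there is a positive integer $c_0=c_0(k,r)$, independent of the subgroup $\Gamma$, with $c_0[\cL,\cL]\subseteq\cL$ and $\exp(c_0\cL)\subseteq\Gamma$. So $\cM=c_0\cL$ is a Lie ring with $\exp\cM\subseteq\Gamma$.

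The formula for $g$ makes sense on $\R^n$. By the Baker--Campbell--Hausdorff formula, $\log(g(x)^{-1}g(y))$ is a polynomial of degree $k$ in $(x,y)$.

\begin{lemma}\label{line}
There are positive integers $s$ and $L$, depending only on $k$ and $r$, with the following property. For $m\geq1$ let $K_m=\{d\in\Z^n:m\pi(d)=0\}$. There is a polynomial $w:\Z^n\times K_m\to\Q^s$ of degree $k$ such that $w(x,0)=0$, the map $Lmw$ is integer valued, and
$$w(x,d)\in\Z^s\quad\Longrightarrow\quad\phi(\pi(x+d))=\phi(\pi(x)).$$
\end{lemma}

\begin{proof}
Let $\theta(x,d)$ be the coefficient of $t$ in $\log(g(x)^{-1}g(x+td))$, and write
$$\theta(x+td,d)=\sum_{j=0}^{k-1}\theta_j(x,d)t^j.$$
The $\theta_j$ are polynomials of degree $k$ which vanish for $d=0$. Let $x\in\Z^n$ and $d\in K_m$. By (\ref{samefibre}) the polynomial $t\mapsto\log(g(x)^{-1}g(x+tmd))$ maps $\Z$ into $\cL$, so $k!\,m\theta(x,d)\in\cL$. Applying this at the points $x+td$ with $t\in\Z$ gives $k!^2m\theta_j(x,d)\in\cL$.

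The path $\gamma(t)=g(x)^{-1}g(x+td)$ solves $\gamma^{-1}\gamma'=\sum_j\theta_jt^j$ with $\gamma(0)=1$. By the Magnus expansion, $\log\gamma(1)$ is a Lie polynomial in $\theta_0,\dots,\theta_{k-1}$ whose rational coefficients depend only on $k$. Let $c_1$ be their common denominator. If all $\theta_j$ lie in $c_1\cM$, then $\gamma(1)\in\exp\cM\subseteq\Gamma$. So we can take for $w$ the coordinates of the $\theta_j$ in a basis of $c_1\cM$, padded with zeros, with $s=k\dim\mathfrak g$ and $L=c_0c_1k!^2$.
\end{proof}

It is essential that the denominator of $w$ contains only the first power of $m$. The coordinates of $\log\gamma(1)$ itself can have denominators as large as $m^k$.

\begin{lemma}\label{coprime}
If $x,y\in A$ have coprime orders and $\phi(x)=\phi(y)=\phi(0)$, then $\phi(x+y)=\phi(0)$.
\end{lemma}

\begin{proof}
Choose lifts $\tilde x,\tilde y\in\Z^n$. The polynomial
$$(s,t)\mapsto\log\big(g(t\tilde y)^{-1}g(s\tilde x)^{-1}g(s\tilde x+t\tilde y)\big)$$
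takes values in $\cL$ when $s$ and $t$ are multiples of $|A|$. So its coefficients lie in $M^{-1}\cM$ for some integer $M$. It vanishes on both axes, so all its monomials are divisible by $st$. Since the orders are coprime, we can choose $s,t$ with $sx=x$, $ty=y$ and $M\mid st$. Then $g(s\tilde x+t\tilde y)\in g(s\tilde x)g(t\tilde y)\Gamma=\Gamma$.
\end{proof}

\subsection{Fibres of morphisms}

\begin{theorem}\label{fibres}
For all $k,r$ there is $C$ with the following property. Let $\phi$ be a morphism from a finite abelian group $A$ to a $k$-step coset nilspace of rank at most $r$. Then every point of $A$ lies in a $k$-variety of density at least $D(A)^{-C}$ on which $\phi$ is constant.
\end{theorem}

\begin{proof}
After translations we may assume that the point is $0$ and that $\phi(0)=\Lambda$. If the theorem holds for the Sylow subgroups of $A$, then by lemma \ref{coprime} the product of the resulting varieties works for $A$. So let $A$ be a $p$-group.

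Write $A=\bigoplus_uA_u$, where $A_u$ is a non-trivial power of $\Z/p^u\Z$ and $u$ runs over the exponents that occur. Let $\pi:\Z^n\to A$ be the coordinatewise projection. We use the notation $A_{\geq u}$, $x_u$, $x_{>u}$ and $x_{\geq u}$ for partial sums and components.

Take $s,L$ from lemma \ref{line} and write $k!L=p^aL'$ with $p\nmid L'$. Multiplication by $L'$ is an automorphism of $A$, so it suffices to find a variety for $\phi'(x)=\phi(L'x)$.

Fix $u$, and let $w$ be given by lemma \ref{line} for $m=p^u$. Restrict $x$ to the coordinates of $A_{\geq u}$ and $d$ to the coordinates of $A_u$. Since $w$ has no constant term,
$$W(x,d)=p^{u+a}w(L'x,L'd)$$
has integer coefficients. If $W(x,d)\equiv0$ modulo $p^{u+a}$, then $\phi'(\pi(x+d))=\phi'(\pi(x))$.

Let $B=A_{\geq u}\times A_u$ and $B'=B/p^{u+a}B$. The cyclic factors of $B'$ have orders between $p^u$ and $p^{u+a}$. Let $Y$ be the set of points of $B'$ all of whose preimages $(z,d)\in B$ satisfy $\phi'(z+d)=\phi'(z)$. The set of pairs satisfying this equation is $k$-closed. A cube in $B'$ can be lifted to $B$ with one prescribed vertex, so $Y$ is $k$-closed too. As $W$ modulo $p^{u+a}$ is $p^{u+a}$-periodic, $Y$ contains the image of every zero of $W$ modulo $p^{u+a}$. All points with $d=0$ are such zeros.

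Proposition \ref{descent}, with $u+a$ in place of $u$, now gives an $S$-tuple of polynomials of degree $k$ on $B'$. Its pullback $R_u$ to $B$ satisfies
\begin{equation}\label{step}
R_u(z,d)=R_u(z,0)\quad\Longrightarrow\quad\phi'(z+d)=\phi'(z).
\end{equation}
We have $a=0$ unless $p$ divides $k!L$. Hence $S$ is bounded in terms of $k$ and $r$ alone.

Let $V$ be the set of $x\in A$ with $R_u(x_{>u},x_u)=R_u(x_{>u},0)$ for every $u$. This is a $k$-variety containing $0$. For $x\in V$ we get $\phi'(x_{\geq u})=\phi'(x_{>u})$ for every $u$ from (\ref{step}), and so $\phi'(x)=\phi'(0)$.

To count the points of $V$, choose the components in decreasing order of $u$. Once $x_{>u}$ is fixed, $x_u$ has to be a zero of $S$ polynomials on $A_u$ which vanish at $0$. By lemmas \ref{torsion} and \ref{brauer}, at least a proportion $p^{-u\nu}$ of $A_u$ qualifies, where $\nu=\nu(k,S)$. So $V$ has density at least $\prod_up^{-u\nu}=D(A)^{-\nu}$.
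\end{proof}

\subsection{Expansion into phase polynomials}

Let $\|f\|_{(k)}$ be the infimum of $\sum|c_i|$ over all finite representations $f=\sum c_ie(P_i)$ with polynomials $P_i$ of degree $k$ on $A$.

\begin{theorem}\label{expansion}
For all $k,r$ there is $C$ with the following property. If $\phi:A\to N/\Lambda$ is a morphism from a finite abelian group to a $k$-step coset nilspace of rank at most $r$, and $F:N/\Lambda\to\C$ is any function with $|F|\leq1$, then $\|F\circ\phi\|_{(k)}\leq D(A)^C$.
\end{theorem}

\begin{proof}
We use induction on $k$. For $k=0$ the nilspace is a point. Let $k\geq1$, and let $C_1$ be the constant in theorem \ref{fibres}. Then $\phi$ has at most $D(A)^{C_1}$ non-empty fibres, so it suffices to treat the indicator function of one of them. After translations this is the fibre of $\phi(0)=\Lambda$. By (\ref{samefibre}) it consists of the points $\pi(x)$ with $g(x)\in\Gamma$.

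The group $Z=\Phi_k/(\Phi_k\cap\Gamma)$ acts freely on $\Phi/\Gamma$, because $\Phi_k$ is central. For a character $\chi$ of $Z$ put $\Psi(z\Gamma)=\chi(z)$ for $z\in Z$, and $\Psi=0$ outside the orbit of $\Gamma$. Define $\psi$ on $A$ by $\psi(\pi(x))=\Psi(g(x)\Gamma)$. The indicator function of the fibre is the average of $\psi$ over all $\chi$, so it suffices to bound $\|\psi\|_{(k)}$.

By theorem \ref{fibres} we have $\psi=1$ on a $k$-variety $V$ of density at least $D(A)^{-C_1}$. Since $1_V$ is an average of phase polynomials, there is $P$ of degree $k$ such that $\mu=(\psi,e(P))$ satisfies $|\mu|\geq D(A)^{-C_1}$. As in \cite{BV} we write
\begin{equation}\label{bv}
\psi(x)=\overline{\mu}^{\,-1}\,\E_h\ \psi(x)\overline{\psi(x+h)}\,e(P(x+h)).
\end{equation}

We show that $\psi(x)\overline{\psi(x+h)}$ is a function of a morphism into a $(k-1)$-step coset nilspace of bounded rank. This is the construction of Green and Tao \cite[Section 7]{GT}. The groups
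$$\Phi_i^\square=\{(a,b)\in\Phi_i\times\Phi_i:a^{-1}b\in\Phi_{i+1}\},\qquad i\geq1,$$
form a filtration of $\Phi^\square=\Phi_1^\square$. For a lift $\tilde h$ of $h$, the map
$$x\mapsto\big(g(x),\,g(\tilde h)^{-1}g(x+\tilde h)\big)$$
is polynomial for this filtration. Modulo $\Gamma^\square=\Phi^\square\cap(\Gamma\times\Gamma)$ it depends only on $\pi(x)$. Our function is its composition with
$$(a,b)\mapsto\Psi(a\Gamma)\overline{\Psi(g(\tilde h)b\Gamma)}.$$
This is invariant under $\Gamma^\square$ and under $\Phi_k^\square$, which is the diagonal of $\Phi_k\times\Phi_k$. So it is defined on a coset nilspace of $\Phi^\square/\Phi_k^\square$, which is $(k-1)$-step. The rank is bounded in terms of $k$ and $r$, since every subgroup of the polycyclic group $\Phi\times\Phi$ has boundedly many generators.

The induction hypothesis and (\ref{bv}) now give the required bound.
\end{proof}

\section{Consequences for the Gowers norms}

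A filtered nilmanifold of degree $k$ is a $k$-step coset nilspace $H/\Lambda$ in which $H$ is a Lie group, not necessarily connected, the $H_i$ are closed, $\Lambda$ is discrete, and each $\Lambda\cap H_i$ is cocompact in $H_i$. Its structure groups are compact abelian Lie groups. The following theorem of Candela, Gonz\'alez-S\'anchez and Szegedy confirms \cite[Conjecture 1.11]{JT}.

\begin{theorem}[\cite{CGS2}]\label{nilinverse}
For every $k\geq1$ and $\epsilon>0$ there are $\delta_0>0$ and a finite list of filtered nilmanifolds of degree $k$ with the following property. If $A$ is a finite abelian group, $|f|\leq1$ and $\|f\|_{U_{k+1}}\geq\epsilon$, then $|(f,F\circ\phi)|\geq\delta_0$ for some $H/\Lambda$ in the list, some morphism $\phi:A\to H/\Lambda$ and some $F:H/\Lambda\to\C$ with $|F|\leq1$.
\end{theorem}

The function $F$ can also be taken to be Lipschitz, which we do not need. A torus has infinite rank in our sense, so we first pass to rational points.

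\begin{lemma}\label{rational}
For every filtered nilmanifold $H/\Lambda$ of degree $k$ there is a subgroup $\Lambda\leq N\leq H$ such that $N/\Lambda$, with the filtration $N_i=N\cap H_i$, has finite rank, and every morphism $\phi$ from a finite abelian group to $H/\Lambda$ with $\phi(0)=\Lambda$ is a morphism into $N/\Lambda$.
\end{lemma}

\begin{proof}
Let $N$ be the set of elements which have a positive power in $\Lambda$. It is a subgroup because $H$ is nilpotent. The structure groups of $N/\Lambda$ are torsion groups. Since $\Lambda\leq N$, they embed in those of $H/\Lambda$. The finite subgroups of a compact abelian Lie group have boundedly many generators, so the rank is finite.

By lemma \ref{lift} we have $\phi(\pi(x))=g(x)\Lambda$ for a polynomial map $g:\Z^n\to H$ with $g(0)=1$. It suffices to show that $g$ takes its values in $N$. Fix $x$ and let $q$ be the exponent of the finite group. Let $M$ be the finitely generated nilpotent group generated by the elements $g(tx)$ with $t\in\Z$, and let $M_0\leq\Lambda$ be generated by those with $q\mid t$. The image of $g(tx)$ in $(M/[M,M])\otimes\Q$ is a polynomial in $t$, so it lies in the span of its values on $q\Z$. Hence $M_0[M,M]$ has finite index in $M$. As $M$ is nilpotent, so does $M_0$. Therefore $g(x)\in N$.
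\end{proof}

Now let $f$ be as in theorem \ref{main}, and take $\phi$ and $F$ from theorem \ref{nilinverse}. Translating both by an element of $H$, we may assume that $\phi(0)=\Lambda$. Lemma \ref{rational} and theorem \ref{expansion} give $\|F\circ\phi\|_{(k)}\leq D(A)^C$, where $C$ depends only on $k$ and $\epsilon$. Up to additive constants there are finitely many polynomials of degree $k$ on $A$, so one of them satisfies
$$|(f,e(P))|\geq\delta_0D(A)^{-C}.$$
This proves theorem \ref{main}.

\subsection{On the optimality of the bound}

We now prove theorem \ref{sharp}. Fix $k\geq2$. All constants in this subsection depend only on $k$.

Our functions are quadratic phases on a Bohr set with one frequency. Let $\sigma(t)=\max(1-4\|t\|,0)$ on $\T$, where $\|t\|$ is the distance to the nearest integer. The Fourier coefficients of $\sigma$ are non-negative, their sum is $1$, and the mean of $\sigma$ is $1/4$. Call $f:A\to\C$ {\it locally quadratic} if $|f|=\sigma\circ\lambda$ for an affine map $\lambda:A\to\T$ and all third multiplicative derivatives of $f$ are non-negative. This property is preserved by affine substitutions.

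Such functions arise as follows. For a homomorphism $\alpha:A\to\T$ let
$$\tilde A=\{(x,t)\in A\times\R:t\equiv\alpha(x)\bmod1\}.$$
Given a polynomial $\Theta$ of degree $2$ on $\tilde A$, put
\begin{equation}\label{example}
f(x)=\sigma(\alpha(x))\,e(\Theta(x,t)),\qquad(x,t)\in\tilde A,\quad-\tfrac12<t\leq\tfrac12.
\end{equation}
A cube in the support of $f$ lifts in this way to a cube in $\tilde A$, because the alternating sum of $t$ over a two-dimensional face is an integer of absolute value less than $1$. So $f$ is locally quadratic, and
$$\|f\|_{U_{k+1}}\geq\|f\|_{U_3}=\|\sigma\circ\alpha\|_{U_3}\geq\E\,\sigma\circ\alpha\geq1/4.$$

The next lemma reduces the estimate of correlations to degree $2$. Let $M=\prod_{j=3}^kj!$.

\begin{lemma}\label{lower}
If $f$ is locally quadratic and $|(f,e(P))|\geq\eta$ for a polynomial $P$ of degree $k$, then there are $x_0\in A$ and a polynomial $P'$ of degree $2$ on $A$ with
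$$|\E_xf(x_0+Mx)e(-P'(x))|\geq\eta^C.$$
\end{lemma}

\begin{proof}
Suppose that $P$ has degree $j\geq3$ and top form $T$. The $j$-th multiplicative derivatives of $f$ and $|f|$ agree. Expanding $\sigma$ into its Fourier series, we get
$$\eta\leq\|fe(-P)\|_{U_j}=\big\||f|e(-P)\big\|_{U_j}\leq\|e(P)\|_{U_j}.$$
So $T$ has bias at least $\eta^{2^j}$. Choose $x_0$ such that the average of $fe(-P)$ over $x_0+j!A$ has absolute value at least $\eta$. For $a\in A^j$ the polynomial
$$P_a(x)=P(x_0+j!x)-T(j!^{j-1}x+a_1,\,x+a_2,\dots,x+a_j)$$
has degree $j-1$, since both terms have top form $j!^jT$. For every $x$, the average $\E_ae(-P_a(x))$ equals $e(-P(x_0+j!x))$ times the bias of $T$. Hence for some $a$ the function $f(x_0+j!x)$ has correlation at least $\eta^{2^j+1}$ with $e(P_a)$. We repeat this for $j=k,\dots,3$.
\end{proof}

The first example is a form of the well-known one for cyclic groups.

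\begin{lemma}\label{cyclic}
On $\Z/q\Z$ there is a function of the form (\ref{example}) with $|(f,e(P))|\leq Cq^{-c}$ for all $P$ of degree $k$.
\end{lemma}

\begin{proof}
Take $\alpha(x)=x/q$, so that $\tilde A\cong\Z$, and let $f(x)=\sigma(x/q)e(q^{-3/2}x^2)$ for $-q/2<x\leq q/2$. Suppose that some correlation equals $\eta>0$, and apply lemma \ref{lower}. The resulting sum over $0\leq x<q$ splits into boundedly many intervals. On each of them the weight has bounded variation, and the phase is a real quadratic polynomial with leading coefficient $\gamma=M^2q^{-3/2}-b/(2q)$ for an integer $b$.

By partial summation and Weyl's inequality there is an integer $1\leq d\leq(2/\eta)^C$ with $\|d\gamma\|\leq(2/\eta)^Cq^{-2}$. Suppose that $(2/\eta)^C\leq q^{1/4}$ and that $q$ is large. Then $dM^2q^{-3/2}$ lies between $q^{-3/2}$ and $1/(4q)$. So $\|d\gamma\|\geq q^{-3/2}$, which is a contradiction.
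\end{proof}

The second example is responsible for the superpolynomial loss. It uses a subgroup with cyclic quotient which carries a bilinear form far from all forms on the whole group. Let $\mu=2\lceil\log_2(2M^2)\rceil$. Call $A$ {\it separated} if each of its Sylow subgroups has the form $\bigoplus_{j=1}^t\Z/p^{u_j}\Z$ with $u_j-u_{j-1}\geq2\mu$ for all $j$, where $u_0=0$.

\begin{lemma}\label{separated}
On a separated group $A$ there is a function of the form (\ref{example}) with $|(f,e(P))|\leq|A|^{-c}$ for all $P$ of degree $k$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_t$ be the standard generators of the Sylow $p$-subgroup, and put $a_0=0$. Define $\alpha(a_j)=p^{-\mu j}$, and do so for every $p$. Let $J=\ker\alpha$. Its Sylow $p$-subgroup $J_p$ is generated by the elements
$$h_j=p^\mu a_j-a_{j-1}.$$
Put $d_j=u_j-\mu$. Then $p^{d_j}h_j=0$ and $|J_p|=\prod_jp^{d_j}$. So $J_p$ is the direct sum of the groups $\langle h_j\rangle$, which have orders $p^{d_j}$.

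Let $\beta$ be the symmetric bilinear form on $J$ for which all these generators are orthogonal and $\beta(h_j,h_j)=p^{-d_j}$. The group $\tilde A/(J\times\{0\})$ is infinite cyclic, so there is a retraction $\rho:\tilde A\to J$. We define $f$ by (\ref{example}) with $\Theta(z)=\beta(\rho(z),\rho(z))$.

By lemma \ref{lower} it suffices to estimate $\E_xf(x_0+Mx)e(-P'(x))$ for $P'$ of degree $2$. Let $b$ be the top form of $P'$. On each coset of $J$ the function being averaged is a constant of absolute value at most $1$ times a quadratic phase with top form $\beta'=2M^2\beta-b$. So the average has absolute value at most $(|J'|/|J|)^{1/2}$, where $J'$ is the kernel of $\beta'$ on $J$.

We bound $J'$ one prime at a time. Let $p^v$ be the largest power of $p$ dividing $2M^2$, so that $v\leq\mu/2$. Write $\beta'(h_i,h_j)=c_{ij}/p^{d_i}$ with integers $c_{ij}$. If $j<i$, then $p^{d_i-d_j}$ divides $c_{ij}$.

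Since $b$ is defined on all of $A$, the element $b(h_j,h_j)$ is $p^{2\mu}b(a_j,a_j)$ plus terms involving $a_{j-1}$. It is therefore killed by $p^{u_j-2\mu}=p^{d_j-\mu}$. Hence $c_{jj}\equiv2M^2$ modulo $p^\mu$, and $c_{jj}$ has $p$-adic valuation exactly $v$.

In $\det(c_{ij})$ the diagonal term has valuation $vt$. The term of a permutation $\tau$ which moves $s>0$ points has valuation at least
$$v(t-s)+\tfrac12\sum_i|d_i-d_{\tau(i)}|\geq v(t-s)+\mu s>vt.$$
So the determinant has valuation $vt$. The map from $J_p$ to its dual given by $\beta'$ therefore has a cokernel of order at most $p^{vt}$, and its kernel has the same order. Since $d_j-v\geq u_j-3\mu/2\geq u_j/4$, we conclude that $|J|/|J'|\geq|A|^{1/4}$.
\end{proof}

Finally let $A$ be an arbitrary finite abelian group, of exponent $q$. For each prime $p$ go through the elementary divisors $p^u$ with $u\geq2\mu$ in decreasing order. Keep the first, and then keep one whenever its exponent is at least $2\mu$ smaller than the last exponent kept. This gives a separated direct summand $A'$ of $A$ with
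$$D(A)\leq|A'|^{2\mu}q^{2\mu^2}.$$
The group $\Z/q\Z$ is also a direct summand. So one of these two summands has order at least $D(A)^c$.

Take the function on this summand given by lemma \ref{cyclic} or lemma \ref{separated}, and compose it with the projection from $A$. This preserves the Gowers norms. A polynomial of degree $k$ on $A$ restricts to one on each coset of the summand, so the bound on the correlations is preserved as well. This proves theorem \ref{sharp}.

\begin{thebibliography}{99}

\bibitem{BTZ} V. Bergelson, T. Tao, T. Ziegler, {\it An inverse theorem for the uniformity seminorms associated with the action of $\mathbb F_p^\infty$}, Geom. Funct. Anal. 19 (2010).

\bibitem{BL} A. Bhowmick, S. Lovett, {\it Bias vs structure of polynomials in large fields, and applications in effective algebraic geometry and coding theory}, arXiv:1506.02047.

\bibitem{BV} A. Bogdanov, E. Viola, {\it Pseudorandom bits for polynomials}, SIAM J. Comput. 39 (2010).

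\bibitem{Br} R. Brauer, {\it A note on systems of homogeneous algebraic equations}, Bull. Amer. Math. Soc. 51 (1945).

\bibitem{CS} O. Antol\'in Camarena, B. Szegedy, {\it Nilspaces, nilmanifolds and their morphisms}, arXiv:1009.3825.

\bibitem{Ca} P. Candela, {\it Notes on nilspaces: algebraic aspects}, Discrete Anal. (2017).

\bibitem{CGS1} P. Candela, D. Gonz\'alez-S\'anchez, B. Szegedy, {\it On the inverse theorem for Gowers norms in abelian groups of bounded torsion}, arXiv:2311.13899.

\bibitem{CGS2} P. Candela, D. Gonz\'alez-S\'anchez, B. Szegedy, {\it A proof of the Jamneshan--Tao conjecture by embedding nilspaces in nilmanifolds}, arXiv:2611.17567.

\bibitem{DL} H. Davenport, D. J. Lewis, {\it Homogeneous additive equations}, Proc. Roy. Soc. London Ser. A 274 (1963).

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, T. Tao, {\it Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

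\bibitem{GP} B. Green, S. Peluse, {\it A polynomial inverse theorem for the $U^4(\mathbf F_p^n)$-norm}, arXiv:2612.13906.

\bibitem{GT} B. Green, T. Tao, {\it The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012).

\bibitem{JST} A. Jamneshan, O. Shalom, T. Tao, {\it Polynomial towers and inverse Gowers theory for bounded-exponent groups}, arXiv:2601.00961.

\bibitem{JT} A. Jamneshan, T. Tao, {\it The inverse theorem for the $U^3$ Gowers uniformity norm on arbitrary finite abelian groups: Fourier-analytic and ergodic approaches}, Discrete Anal. (2023).

\bibitem{Ja} O. Janzer, {\it Polynomial bound for the partition rank vs the analytic rank of tensors}, Discrete Anal. (2020).

\bibitem{KL} T. Kaufman, S. Lovett, {\it Worst case to average case reductions for polynomials}, Proc. FOCS (2008).

\bibitem{M1} L. Mili\'cevi\'c, {\it General inverse theory for the $U^4$ norm}, arXiv:2601.01682.

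\bibitem{M2} L. Mili\'cevi\'c, {\it A quasipolynomial inverse theorem for the $U^k(\mathbb F_p^n)$ norm in the high characteristic}, arXiv:2609.33733.

\bibitem{M3} L. Mili\'cevi\'c, {\it Polynomial bound for partition rank in terms of analytic rank}, Geom. Funct. Anal. 29 (2019).

\bibitem{Se} D. Segal, {\it Polycyclic groups}, Cambridge University Press, 1983.

\bibitem{Sz} B. Szegedy, {\it Structure of finite nilspaces and inverse theorems for the Gowers norms in bounded exponent groups}, arXiv:1011.1057.

\bibitem{TZ1} T. Tao, T. Ziegler, {\it The inverse conjecture for the Gowers norm over finite fields via the correspondence principle}, Anal. PDE 3 (2010).

\bibitem{TZ2} T. Tao, T. Ziegler, {\it The inverse conjecture for the Gowers norm over finite fields in low characteristic}, Ann. Comb. 16 (2012).

\end{thebibliography}

\end{document}
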